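\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Cor}[subsection]{Corollary}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Prop}[subsection]{Proposition}
\numberwithin{equation}{section}

\newcommand\calD{\mathcal D}
\newcommand\calF{\mathcal F}
\newcommand\calI{\mathcal I}
\newcommand\calK{\mathcal K}
\newcommand\calL{\mathcal L}
\newcommand\calO{\mathcal O}
\newcommand\PP{\mathbb P}
\newcommand\GG{\mathbb G}
\newcommand\QQ{\mathbb Q}
\newcommand\qlb{\overline{\QQ}_\ell}
\newcommand\fg{\mathfrak g}
\newcommand\fh{\mathfrak h}
\newcommand\fa{\mathfrak a}
\newcommand\Tg{\mathsf T}
\newcommand\git{/\!\!/}
\DeclareMathOperator{\Perv}{Perv}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gdeg}{gdeg}
\DeclareMathOperator{\sw}{sw}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\CC}{CC}
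\DeclareMathOperator{\SSu}{SS}
\DeclareMathOperator{\dimtot}{dimtot}

\begin{document}
\title[Euler characteristic of equivariant sheaves]{Euler characteristic of equivariant sheaves: the range of positivity and a Gauss--Bonnet formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A conjugation-equivariant perverse $\ell$-adic sheaf $\calF$ on a reductive group satisfies $\chi(\calF)\ge 0$. This was conjectured and partly proved by Braverman, and proved in general by Bezrukavnikov and Yom Din. We characterize the actions of a reductive group $H$ on a smooth affine variety, with closed general orbits or with symmetric tangent weights, for which the same inequality holds. On a homogeneous space $G/H$ of a reductive group it holds if and only if $G/H$ has minimal rank.

On these spaces we strengthen the inequality to a formula $\chi(\calF)=\gdeg(\calF)+\sw(\calF)$, under a separability condition which every reductive group satisfies in odd characteristic. The first term is the Gaussian degree of the characteristic cycle, the second measures wild ramification at infinity, and both are non-negative integers. This extends Kiritchenko's Gauss--Bonnet theorem to positive characteristic.
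\end{abstract}
\maketitle

\section{The main theorems}

\subsection{Notations}
We fix an algebraically closed field $k$ of characteristic $p\ge0$ and a prime $\ell\neq p$. For a variety $X$ we write $\calD(X)$ for the bounded constructible derived category of $\qlb$-sheaves and $\Perv(X)$ for its perverse heart. If a connected group $H$ acts on $X$, then $\Perv_H(X)$ is the category of equivariant perverse sheaves. The Euler characteristic $\chi(\calF)=\chi(X,\calF)$ may be computed with or without compact supports \cite{La}. If $\calF$ is equivariant under a torus $T$, then
\begin{equation}\label{E:loc}
\chi(X,\calF)=\chi(X^T,\calF|_{X^T})
\end{equation}
(see \cite[\S7.1]{BY}). Tangent and cotangent spaces are denoted by $\Tg$ and $\Tg^*$.

From now on $H$ is a connected reductive group with maximal torus $T$ and Weyl group $W$. For an affine $H$-variety $X$ we put $X\git H=\operatorname{Spec}k[X]^H$. Our starting point is the following known result.

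\begin{Thm}\label{T:known}
Let a connected reductive group $G$ act on itself by conjugation. Then $\chi(\calF)\ge0$ for all $\calF\in\Perv_G(G)$.
\end{Thm}

For tori this is due to Gabber and Loeser \cite{GL}. Braverman \cite{Br} conjectured the general statement. He proved it for intermediate extensions from the regular semisimple locus, and for groups of semisimple rank one. Bezrukavnikov and Yom Din \cite{BY} proved the conjecture by showing that parabolic restriction is $t$-exact. Over $\mathbb C$ more is known: $\chi(\calF)$ is the degree of the Gauss map of the characteristic cycle. This was shown by Franecki and Kapranov \cite{FK} for tori and by Kiritchenko \cite{Ki} for reductive groups. That equality is false when $p>0$, already for an Artin--Schreier sheaf on $\GG_m$.

We improve Theorem \ref{T:known} in two ways. We find the actions for which it remains true, and we replace the lower bound $0$ by the Gaussian degree, with a formula for the difference.

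\subsection{Positive varieties}
Call an $H$-variety $X$ \emph{$H$-positive} if $\chi(\calF)\ge0$ for all $\calF\in\Perv_H(X)$. Call a variety \emph{positive} if this holds for all perverse sheaves on it. By \eqref{E:loc}, only the case $X^T\neq\emptyset$ is of interest.

A smooth irreducible affine $H$-variety $X$ is \emph{stable} if a dense open subset of $X$ consists of closed orbits. It is \emph{balanced} if, for each $a\in X^T$, any two opposite open rays in $X^*(T)_\QQ$ contain the same number of weights of $\Tg_aX$. Weights are always counted with multiplicity. The conjugation action in Theorem \ref{T:known} has both properties.

\begin{Thm}\label{T:range}
Let $X$ be a smooth irreducible affine $H$-variety with $X^T\neq\emptyset$. Assume that $X$ is stable or balanced. Then $X$ is $H$-positive if and only if $\dim X\git H=\dim X^T$ and the variety $X^T$ is positive.
\end{Thm}

\begin{Cor}\label{C:hom}
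Let $H\subset G$ be connected reductive groups.
\begin{enumerate}
\item The variety $X=G/H$ is $H$-positive if and only if
\begin{equation}\label{E:min}
\dim X\git H=\rk G-\rk H.
\end{equation}
\item The variety $G$, with $H$ acting by conjugation, is $H$-positive if and only if $H\supset[G,G]$.
\end{enumerate}
\end{Cor}

\begin{proof}
A connected reductive group is a positive variety if and only if it is a torus. Indeed, tori are positive by \cite{GL}, whereas the sheaf $\qlb[1]$ on a root subgroup has Euler characteristic $-1$.

(1) The variety $X$ is affine \cite{R1}. The tangent space at a $T$-fixed point is $\fg/\fh'$, where $H'\supset T$ is a conjugate of $H$. The weights of $\fg$ and of $\fh'$ are symmetric under change of sign, so $X$ is balanced. By conjugacy of maximal tori, $X^T=N_G(T)/N_H(T)$. This is a finite disjoint union of copies of
\[
A=Z_G(T)/T,
\]
a connected reductive group of rank $\rk G-\rk H$. Lemma \ref{L:fixed} below gives $\dim X\git H\ge\dim A\ge\rk A$. Theorem \ref{T:range} says that $X$ is $H$-positive exactly when both inequalities are equalities.

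(2) This action is balanced, and its $T$-fixed locus is $Z_G(T)$. If $H\supset[G,G]$, then $Z_G(T)$ is a maximal torus and $G\git H=G\git G$, so Theorem \ref{T:range} applies. Conversely, suppose that $G$ is $H$-positive. Then $Z_G(T)$ is a torus, and Lemma \ref{L:weights} below, applied at $1\in G$, shows that $G$ has no more roots than $H$. Hence two opposite maximal unipotent subgroups of $H$ are also opposite maximal unipotent subgroups of $G$. They generate $[G,G]$.
\end{proof}

We say that $G/H$ has \emph{minimal rank} if \eqref{E:min} holds. The case $(H\times H)/H$ is Theorem \ref{T:known}. For $p\ne2$ the symmetric spaces
\begin{equation}\label{E:ex}
GL_{2m}/Sp_{2m},\qquad SO_{2m}/SO_{2m-1},\qquad E_6/F_4
\end{equation}
have minimal rank, because $\dim X\git H$ is the rank of the symmetric space \cite{R2}. For $p=0$, the number $\dim X\git H$ is the rank of $X$ plus twice its complexity \cite{Pa}. So in that case \eqref{E:min} singles out the spherical spaces of minimal rank, which Ressayre classified \cite{Re}.

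If $X$ has minimal rank, then $X^T$ is the torus $A$. Indeed, $W$ fixes the base point and permutes the components of $X^T$ transitively (Lemma \ref{L:fixed}).

The class of groups in Theorem \ref{T:known} cannot be enlarged among linear groups.

\begin{Prop}\label{P:nonred}
A connected linear algebraic group which is not reductive carries a conjugation-equivariant perverse sheaf with negative Euler characteristic.
\end{Prop}

\subsection{The Gaussian degree and the Swan term}\label{SS:def}
Let $X=G/H$, let $\mu:\Tg^*X\to\fg^*$ be the moment map, and put $V=\fh^\perp\subset\fg^*$. For $\calF\in\Perv_H(X)$ let $\CC(\calF)=\sum m_C[C]$ be the characteristic cycle of Beilinson and Saito \cite{Be,S1}. Its coefficients are non-negative. By equivariance $\mu(C)\subset V$, and $\dim C=\dim X=\dim V$. Define
\[
\gdeg(C)=\deg(\mu:C\to V),\qquad \gdeg(\calF)=\sum m_C\gdeg(C).
\]
Degrees include the inseparable degree, and a non-dominant map has degree $0$. For a group, $\gdeg(\calF)$ is the intersection number of $\CC(\calF)$ with the graph of a general invariant $1$-form, as in \cite{FK,Ki}.

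Suppose that $X$ has minimal rank. Then $V^T=\fa^*$, where $\fa=\operatorname{Lie}A$. We call $X$ \emph{separable} if
\begin{equation}\label{E:sep}
V=\fa^*+\fh\cdot\xi\quad\text{for some }\xi\in\fa^*.
\end{equation}
For $(H\times H)/H$ this says that every coroot has non-zero differential. That is automatic if $p\neq2$ or if $[H,H]$ is simply connected. We check in \S\ref{SS:sep} that \eqref{E:sep} always holds for $p=0$, and that it holds for the spaces \eqref{E:ex} when $p\ne2$.

Next identify $A$ with $\GG_m^n$, and let $j:A\to\PP^n$ be the standard embedding. Let $C\subset\Tg^*\PP^n$ be an irreducible closed conic subset of dimension $n$. Its projectivization $\PP C$ maps to the dual projective space. The \emph{class} $\cl(C)\ge0$ is the degree of the direct image of $[\PP C]$; the zero section has class $0$. We extend $\cl$ linearly to cycles. Write $\CC_\infty$ for the part of a characteristic cycle formed by the components lying over $\PP^n\setminus A$. For $\calK\in\Perv(A)$ put
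\begin{equation}\label{E:sw}
\sw(\calK)=\lim_{N\to\infty}N^{-n}\cl\bigl(\CC_\infty(j_![N]^*\calK)\bigr).
\end{equation}
Here $[N]$ is the $N$-th power map of $A$, and $N$ runs over the positive integers invertible in $k$. For $n=0$ we put $\sw=0$. For $n=1$ the limit is the sum of the Swan conductors at $0$ and $\infty$.

We call a simple object of $\Perv(A)$ \emph{tame} if it is the intermediate extension of a local system $\calL$ on a smooth irreducible affine locally closed $Z\subset A$, and $Z$ has a smooth projective compactification $\overline Z$ with the following properties:
\begin{enumerate}
\item $D=\overline Z\setminus Z$ is a simple normal crossing divisor, and $\calL$ is tamely ramified along $D$;
\item the inclusion of $Z$ extends to a morphism $\overline Z\to\PP^n$;
\item for each component of $D$ mapping into $\PP^n\setminus A$, the order of some character of $A$ along this component is invertible in $k$.
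\end{enumerate}
For $p=0$ every simple perverse sheaf is tame, by resolution of singularities.

Finally, for $\calF\in\Perv_H(X)$ let $\Res\calF\in\Perv(A)$ be the hyperbolic restriction defined in \S\ref{SS:attr}. For a group this is parabolic restriction to the maximal torus. Put $\sw(\calF)=\sw(\Res\calF)$.

\begin{Thm}\label{T:GB}
Let $X=G/H$ be separable of minimal rank, and let $\calF\in\Perv_H(X)$. Then the limit $\sw(\calF)$ exists and is a non-negative integer, and
\begin{equation}\label{E:GB}
\chi(\calF)=\gdeg(\calF)+\sw(\calF).
\end{equation}
In particular,
\[
\chi(\calF)\ \ge\ \gdeg(\calF)\ \ge\ 0.
\]
If all simple constituents of $\Res\calF$ are tame, then $\chi(\calF)=\gdeg(\calF)$.
\end{Thm}

For example, let $Z$ be a component of the support of $\calF$, and let $r$ be the generic rank of $\calF$ on $Z$. Then $\chi(\calF)$ is at least $r$ times the Gaussian degree of the conormal variety of $Z$. For $p=0$, Theorem \ref{T:GB} and Corollary \ref{C:hom} show that Kiritchenko's formula $\chi=\gdeg$ holds on $G/H$ if and only if $G/H$ has minimal rank.

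\medskip\noindent
{\it Remark.} Neither theorem survives the removal of its extra hypothesis. The line with the scaling action of $\GG_m$ satisfies both conditions of Theorem \ref{T:range}, but it is not $\GG_m$-positive. For $p=2$, let $\calF$ be the sheaf $\qlb[2]$ on a regular semisimple class of $PGL_2$. Then $\chi(\calF)=2$. On the other hand $\sw(\calF)=0$, since $\Res\calF$ has finite support, and $\gdeg(\calF)=0$, since the conormal bundle maps to the scalar matrices in $\mathfrak{pgl}_2^*=\mathfrak{sl}_2$.

Without separability, our proof gives \eqref{E:GB} with $\gdeg(\Res\calF)$ in place of $\gdeg(\calF)$. We do not know whether $\chi(\calF)\ge\gdeg(\calF)$ still holds in that case. For $n\ge2$ we also do not decompose $\sw$ into integer contributions of individual boundary divisors.

\medskip
Theorem \ref{T:range} rests on the $t$-exactness of $\Res$. We follow the plan of \cite{BY}, which combines a dimension estimate with Braden's theorem. The estimate is obtained from a Steinberg variety, as in \cite{Lus}, and as in \cite{Ka,SS} for the exotic spaces related to $GL_{2m}/Sp_{2m}$. What allows the general statement is Lemma \ref{L:weights}, which derives the required bound on weights from the equality $\dim X\git H=\dim X^T$. For Theorem \ref{T:GB} we compare the characteristic cycles of $\calF$ and $\Res\calF$, and then count the vanishing cycles of a pencil on Kummer covers of $A$. The use of such covers to recover logarithmic invariants is familiar in ramification theory; see for instance \cite{Hu}.

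\section{Proof of Theorem \ref{T:range}}

\subsection{The space $X^+$}\label{SS:attr}
In this section $X$ is a smooth irreducible affine $H$-variety with $X^T\ne\emptyset$. Put $d=\dim X$ and $n=\dim X^T$, and let $\pi:X\to Y=X\git H$ be the quotient map. Recall that $\pi$ is surjective, that it takes closed $H$-stable sets to closed sets, and that each fibre contains exactly one closed orbit.

Embed $X$ equivariantly as a closed subvariety of an $H$-module. Call a cocharacter $\lambda$ of $T$ \emph{generic} if it pairs non-trivially with all roots and with all non-zero weights of this module. Fix a generic $\lambda$. Its fixed locus is $X^T$. Let $B=TU$ be the Borel subgroup whose roots are positive on $\lambda$. Put
\[
X^+=\{x\in X:\ q(x):=\lim_{t\to0}\lambda(t)x\text{ exists}\}.
\]
This is a closed $B$-stable subvariety. The map $q:X^+\to X^T$ is $B$-invariant and satisfies $\pi q=\pi$. By \cite{BB}, the varieties $X^T$ and $X^+$ are smooth and $q$ is a locally trivial bundle of affine spaces. The dimension of $P_a=q^{-1}(a)$ is the number of weights of $\Tg_aX$ which are positive on $\lambda$.

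For an $H$-equivariant complex $\calF$ define
\[
\Res\calF=\Res_\lambda\calF=q_!(\calF|_{X^+}).
\]
Braden's theorem \cite{Bd} says that the Verdier dual of $\Res_\lambda\calF$ is $\Res_{-\lambda}$ of the Verdier dual of $\calF$. Since $X\setminus X^+$ has no $T$-fixed points, \eqref{E:loc} gives
\begin{equation}\label{E:chires}
\chi(X,\calF)=\chi(X^T,\Res\calF).
\end{equation}

\begin{Lem}\label{L:fixed}
The orbit of every point of $X^T$ is closed. The map $\pi|_{X^T}$ is closed, and its non-empty fibres are $W$-orbits. Hence $n\le\dim Y$. If $n=\dim Y$, then every component of $X^T$ maps onto $Y$, the group $W$ permutes these components transitively, and every closed orbit meets $X^T$.
\end{Lem}

\begin{proof}
For $a\in X^T$ the set $Ba=Ua$ is closed, being an orbit of a unipotent group on an affine variety. Since $H/B$ is complete, $Ha$ is closed. So if $a'\in X^T$ and $\pi(a')=\pi(a)$, then $a'=ha$ for some $h$. The maximal tori $T$ and $h^{-1}Th$ of the stabilizer of $a$ are conjugate in that stabilizer, whence $a'\in Wa$.

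If $Z\subset X^T$ is closed, then $q^{-1}(Z)$ is closed and $B$-stable. Thus $\pi(Z)=\pi(H\cdot q^{-1}(Z))$ is closed. If $n=\dim Y$, a component of $X^T$ of dimension $n$ therefore maps onto $Y$, and its $W$-translates cover $X^T$.
\end{proof}

\begin{Prop}\label{P:three}
\begin{enumerate}
\item If $X$ is $H$-positive, then $n=\dim Y$.
\item Assume that $n=\dim Y$ and that $X$ is stable or balanced. Then $\Res$ takes $\Perv_H(X)$ to $\Perv(X^T)$.
\item Under the assumptions of {\upshape(2)}, for each simple $\calK\in\Perv(X^T)$ there are $\calF\in\Perv_H(X)$ and an integer $m>0$ with $\chi(\calF)=m\chi(\calK)$.
\end{enumerate}
\end{Prop}

Theorem \ref{T:range} follows at once from this proposition and \eqref{E:chires}.

\subsection{Proof of Proposition \ref{P:three}(1)}
Suppose that $n<\dim Y$. Let $Y_1\subset Y$ be the image of an $n$-dimensional component of $X^T$. Then $\dim Y_1=n$ and $\dim\pi^{-1}(Y_1)<d$. So we can choose $y\in Y_1$ with $\dim\pi^{-1}(y)<d-n$.

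We construct $f_1,\dots,f_{n+1}\in k[Y]$ vanishing at $y$. Write $Z_i\subset X$ for the common zero set of $f_1,\dots,f_i$. We require that $f_i$ vanish identically on no component of $Z_{i-1}$, and on no positive-dimensional component of $Z_{i-1}^T$. None of these components lies in $\pi^{-1}(y)$: those of $Z_{i-1}$ have dimension $d-i+1\ge d-n$, and $\pi^{-1}(y)\cap X^T$ is finite. Hence $f_i$ exists by prime avoidance.

Each $Z_i$ is an $H$-stable complete intersection in the smooth variety $X$. Therefore $\calF_i=(\qlb)_{Z_i}[d-i]$ lies in $\Perv_H(X)$. For $i=n$ and $i=n+1$ the set $Z_i^T$ is finite and non-empty, and \eqref{E:loc} gives
\[
\chi(\calF_i)=(-1)^{d-i}\,|Z_i^T|.
\]
One of these two numbers is negative. \qed

\medskip
For the rest of the section we assume that $n=\dim Y$ and that $X$ is stable or balanced.

\begin{Lem}\label{L:weights}
Let $a\in X^T$. Every open ray in $X^*(T)_\QQ$ contains at most as many weights of $\Tg_aX$ as it contains roots of $H$.
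\end{Lem}

\begin{proof}
We first show that $X$ is balanced in both cases. Suppose that $X$ is stable. Then the general fibre of $\pi$ is a single closed orbit. The weights of $\Tg_aX$ are constant on each component of $X^T$, and each component maps onto $Y$. So we may assume that $\pi^{-1}\pi(a)=Ha$, and then $P_a\subset Ha$.

Let $M\supset T$ be the reduced stabilizer of $a$. The map $H/M\to Ha$ is finite and bijective. Thus $H/M$ is affine, and $M$ is reductive \cite{R1}. The set $P_a$ is the bijective image of the attracting set of the base point of $H/M$. Since the roots of $M$ are symmetric under change of sign, $\dim P_a=\frac12\dim H/M$. Hence the number of weights of $\Tg_aX$ positive on a generic $\lambda$ does not depend on $\lambda$. Moving $\lambda$ across the hyperplane orthogonal to a given line, we see that the two rays of that line contain equally many weights.

Now fix a line in $X^*(T)_\QQ$. Let $T'\subset T$ be the subtorus of codimension one on which its characters vanish. Put $L=Z_H(T')$ and $Z=X^{T'}$. The number $e\in\{0,1\}$ of roots on either ray is the dimension of the flag variety of $L$. Let $m$ be the maximum, over $a\in X^T$, of the number of weights of $\Tg_aX$ on either ray. We must show that $m\le e$.

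The variety $Z$ is smooth, and its tangent spaces at points of $X^T$ show that $\dim Z\ge n+2m$. Let $Z^\pm\subset Z$ be the attracting sets of $\pm\lambda$. Each has dimension $n+m$ and is stable under a Borel subgroup of $L$. So it suffices to prove that
\begin{equation}\label{E:cover}
Z=L\cdot(Z^+\cup Z^-),
\end{equation}
for then $n+2m\le n+m+e$.

Let $x\in Z$. There is a cocharacter $\nu$ of $L$ such that $x_0=\lim_{t\to0}\nu(t)x$ exists and has closed $H$-orbit. If $Hx$ is closed, take $\nu$ trivial. Otherwise Kempf's theorem \cite[\S3]{Ke} provides a parabolic subgroup of $H$ which contains the stabilizer of $x$, and each of whose maximal tori has a cocharacter driving $x$ into the closed orbit. We choose such a maximal torus containing $T'$.

By Lemma \ref{L:fixed}, the maximal tori of the stabilizer of $x_0$ are maximal in $H$. One of them contains both $T'$ and the image of $\nu$. It lies in $L$, and so it is $L$-conjugate to $T$. After replacing $x$ by an $L$-translate, we may thus assume that $\nu$ is a cocharacter of $T$ and that $x_0\in X^T$. Since $T$ acts on $Z$ through $T/T'\simeq\GG_m$, it follows that $x\in Z^+\cup Z^-$. This proves \eqref{E:cover}.
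\end{proof}

For $w\in W$ put $X_w^+=X^+\cap wX^+$. This is the attracting set of $w\lambda$ in the smooth affine $T$-variety $X^+$. On it the limits under $\lambda$ and $w\lambda$ agree, because the closure of a $T$-orbit in an affine variety contains at most one fixed point. Hence $q:X_w^+\to X^T$ is a bundle of affine spaces. Its rank at $a$ is the number of weights of $\Tg_aX$ positive on both $\lambda$ and $w\lambda$. By Lemma \ref{L:weights},
\begin{equation}\label{E:double}
\dim(P_a\cap X_w^+)\le\dim(U\cap wUw^{-1}).
\end{equation}

\begin{Lem}\label{L:half}
Let $Z\subset X$ be locally closed and $H$-stable, and let $a\in X^T$. Then $\dim(Z\cap P_a)\le\frac12\dim Z$.
\end{Lem}

\begin{proof}
Put $b=\dim H/B$, and consider $\rho:H\times^BP_a\to X$. The fibre square of $\rho$ is
\[
\mathcal S=\{(h_1B,h_2B,x):\ x\in h_1P_a\cap h_2P_a\}.
\]
The $H$-orbit of $(B,wB)$ in $(H/B)^2$ has dimension $2b-\dim(U\cap wUw^{-1})$. The fibres of $\mathcal S$ over this orbit are isomorphic to $P_a\cap wP_a\subset P_a\cap X^+_w$. So $\dim\mathcal S\le2b$ by \eqref{E:double}.

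After partitioning $Z$, we may assume that the fibres of $\rho$ over $Z$ are non-empty and all have the same dimension $e$. Then
\[
\dim Z+2e\le 2b,\qquad b+\dim(Z\cap P_a)=\dim\rho^{-1}(Z)=\dim Z+e.
\]
Eliminating $e$ gives the assertion.
\end{proof}

\subsection{Proof of Proposition \ref{P:three}(2) and (3)}
Let $\calF\in\Perv_H(X)$. Stratify $X$ by irreducible $H$-stable locally closed sets $Z$ such that $\calF|_Z$ lies in degrees $\le-\dim Z$, and such that all non-empty fibres of $\pi|_Z$ have dimension $\dim Z-\dim\pi(Z)$. Then $\Res\calF$ is an iterated extension of complexes $\calK_Z$ whose stalks are $R\Gamma_c(Z\cap P_a,\calF)$.

Apply Lemma \ref{L:half} to $Z\cap\pi^{-1}\pi(a)$. It shows that these stalks lie in degrees at most
\[
-\dim Z+2\dim(Z\cap P_a)\le-\dim\pi(Z).
\]
They vanish unless $\pi(a)\in\pi(Z)$, so by Lemma \ref{L:fixed} the support of $\calK_Z$ has dimension at most $\dim\pi(Z)$. Thus $\Res\calF\in{}^p\calD^{\le0}(X^T)$. The same argument applies to $-\lambda$ and the Verdier dual of $\calF$. By Braden's theorem $\Res\calF$ is perverse, which proves (2).

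For (3), consider
\[
\widetilde X=\{(hB,x)\in H/B\times X:\ h^{-1}x\in X^+\}
\]
with the maps $\rho(hB,x)=x$ and $\alpha(hB,x)=q(h^{-1}x)$. The complex $\calI=\rho_!\alpha^*\calK$ is $H$-equivariant. We compute $\Res\calI$ by cutting $\rho^{-1}(X^+)$ along the Bruhat cells.

Parametrize the cell of $w$ by $u\mapsto uwB$, where $u$ runs over a subgroup $U_w\subset U$ isomorphic to an affine space. The corresponding piece of $\rho^{-1}(X^+)$ is identified with $U_w\times X_w^+$ by $(u,x)\mapsto(uwB,ux)$. On this piece $q\rho$ equals $q(x)$ and $\alpha$ equals $w^{-1}q(x)$. The piece is a bundle of affine spaces over $X^T$, and $\calK$ is supported on one component of $X^T$. So the piece contributes an even shift of $w_*\calK$.

Thus $\Res\calI$ is an iterated extension of even shifts of the simple perverse sheaves $w_*\calK$. Some ${}^pH^i(\Res\calI)$ is therefore non-zero, and all its constituents have the form $w_*\calK$. Put $\calF={}^pH^i(\calI)$. By (2) we have $\Res\calF={}^pH^i(\Res\calI)$. Since $\chi(w_*\calK)=\chi(\calK)$, assertion (3) follows from \eqref{E:chires}. \qed

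\section{Proof of Theorem \ref{T:GB}}

\subsection{Characteristic cycles}
We recall what we need from \cite{Be,S1}. Let $\calK$ be a constructible complex on a smooth variety $X$ of dimension $d$, with coefficients in a finite field of characteristic $\ell$. Its singular support $\SSu(\calK)\subset\Tg^*X$ is closed, conic and of pure dimension $d$, and it commutes with smooth pull-back. A function $f$ is locally acyclic for $\calK$ wherever $df\notin\SSu(\calK)$.

The cycle $\CC(\calK)$ is supported on $\SSu(\calK)$. It is additive in $\calK$ and commutes with \'etale pull-back. If $df_x$ is an isolated point of the intersection of $\SSu(\calK)$ with the graph $\Gamma_f$ of $df$, then the Milnor formula holds:
\begin{equation}\label{E:Milnor}
(\CC(\calK),\Gamma_f)_{df_x}=-\dimtot\phi_f(\calK)_x.
\end{equation}
Here $\phi_f$ denotes vanishing cycles, and $\dimtot$ is the alternating sum of dimensions plus Swan conductors.

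The characteristic cycle of a $\qlb$-complex is that of the reduction of any integral model \cite[\S5]{UYZ}. For a perverse sheaf it is effective \cite[Proposition 5.14]{S1}. Reduction preserves Euler characteristics and commutes with $\Res$, and an equivariant complex has an equivariant model.

By Proposition \ref{P:three}(2) and \eqref{E:chires}, Theorem \ref{T:GB} is a consequence of the next three statements.

\begin{Prop}\label{P:red}
Let $X=G/H$ be separable of minimal rank, and let $\calF\in\Perv_H(X)$. Then $\gdeg(\calF)=\gdeg(\Res\calF)$.
\end{Prop}

\begin{Prop}\label{P:torus}
For $\calK\in\Perv(A)$ the limit \eqref{E:sw} exists, is non-negative, and equals $\chi(\calK)-\gdeg(\calK)$.
\end{Prop}

\begin{Prop}\label{P:tame}
If $\calK\in\Perv(A)$ is simple and tame, then $\sw(\calK)=0$.
\end{Prop}

\subsection{Proof of Proposition \ref{P:red}}
We replace $\calF$ by the reduction of an equivariant integral model. Its pull-backs by the action and by the projection $H\times X\to X$ are isomorphic. Hence $\Sigma=\SSu(\calF)$ is $H$-stable and $\mu(\Sigma)\subset V$. Note also that $(\Tg^*X)^T=\Tg^*A=A\times\fa^*$, and that $\mu$ restricts to the second projection on this set.

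\smallskip
\emph{Step 1: a slice of the characteristic cycle.}
By \eqref{E:sep}, the non-zero weights of $V$ are roots of $H$ and have multiplicity one. They form a set $R$ with $R=-R$. Let $E=\prod_{\alpha\in R}U_\alpha$ be the product of the corresponding root subgroups, mapped to $H$ by multiplication in a fixed order. Again by \eqref{E:sep}, there is a dense open $\fa^\circ\subset\fa^*$ such that the action map $E\times\fa^\circ\to V$ is \'etale along $1\times\fa^\circ$. In particular $H\cdot\fa^\circ$ is dense in $V$.

Since $\dim\Sigma\le\dim V$, the map $\Sigma\to V$ has finite fibres over a dense open $H$-stable subset of $V$. This subset meets $\fa^\circ$, and we shrink $\fa^\circ$ so as to lie inside it.

For a component $C$ of $\Sigma$ let $C_0$ be the scheme $C\times_V\fa^\circ$. As $C$ is $H$-stable, the action map $E\times C_0\to C$ is a base change of $E\times\fa^\circ\to V$. So it is \'etale along $1\times C_0$. It follows that $C_0$ is reduced, that it is empty or of pure dimension $n$, and that its degree over $\fa^\circ$ is $\gdeg(C)$. The connected group $T$ acts on the finite fibres of $C_0\to\fa^\circ$, so it fixes their points. Thus $C_0$ is a closed subscheme of $A\times\fa^\circ$.

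Write $\CC(\calF)=\sum m_C[C]$ and $\Xi=\sum m_C[C_0]$. The degree of $\Xi$ over $\fa^\circ$ is $\gdeg(\calF)$. So it suffices to prove that
\begin{equation}\label{E:slice}
\Xi=\CC(\Res\calF)|_{A\times\fa^\circ}.
\end{equation}

\smallskip
\emph{Step 2: test functions on $A$.}
Let $\Sigma'\subset\Tg^*A$ be the union of $\SSu(\Res\calF)$ and the closures of all the $C_0$. It has pure dimension $n$. Take a component of $\Sigma'$ meeting $A\times\fa^\circ$. Choose on it a point $z=(a,\xi)\in A\times\fa^\circ$ lying on no other component.

There is $f\in k[A]$ such that $df_a=\xi$ and $\Gamma_f\cap\Sigma'$ is finite. To see this, let $\mathcal P$ be the affine space of polynomials $f$ of degree at most $3$, in the coordinates of $\GG_m^n$, with $df_a=\xi$. For $a'\ne a$ the affine map $\mathcal P\to\Tg^*_{a'}A$, $f\mapsto df_{a'}$, is surjective. Hence the set of pairs $(f,a')$ with $a'\neq a$ and $df_{a'}\in\Sigma'$ has dimension at most $\dim\mathcal P$, and a general $f$ works.

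The chosen component has positive intersection multiplicity with $\Gamma_f$ at $z$. So \eqref{E:slice} will follow from
\begin{equation}\label{E:test}
(\Xi,\Gamma_f)_z=(\CC(\Res\calF),\Gamma_f)_z.
\end{equation}

\smallskip
\emph{Step 3: test functions on $X$.}
Lift $f$ to $f_0\in k[X]^T$. For $\alpha\in R$ choose an eigenfunction $u_\alpha\in k[X]$ of weight $\alpha$ whose differential spans the $\alpha$-weight space of $\Tg_a^*X\simeq V$. These functions vanish on $A$. For $c\in k$ put
\[
g=f_0+c\sum_{\{\alpha,-\alpha\}\subset R}u_\alpha u_{-\alpha}.
\]
The function $g$ is $T$-invariant, so $\Gamma_g$ is $T$-stable and contains $\Gamma_f$.

Consider the $T$-equivariant action map $\sigma:E\times\Tg^*A\to\Tg^*X$. We claim that for general $c$ it is transversal to $\Gamma_g$ at $(1,z)$. This can be checked on each weight space of $\Tg_z(\Tg^*X)$. The zero weight space is $\Tg_z(\Tg^*A)$, and it lies in the image of $d\sigma$. The other weight spaces are planes indexed by $\alpha\in R$. In each plane $d\sigma(\operatorname{Lie}U_\alpha)$ is a line, since its image under $d\mu$ is non-zero. This line does not depend on $c$. The tangent space to $\Gamma_g$ also meets the plane in a line. Different values of $c$ give different lines, because the Hessian of $\sum u_\alpha u_{-\alpha}$ is non-zero on each non-zero weight space of $\Tg_aX$. So the claim holds for all but finitely many $c$. Fix such a $c$.

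Now $\sigma^{-1}(\Gamma_g)$ is smooth of dimension $n$ at $(1,z)$, and it contains $1\times\Gamma_f$. Hence the two schemes coincide near $(1,z)$. Pull $\Gamma_g$ back by the maps $E\times C_0\to C$, which are \'etale along $1\times C_0$. We find that $z$ is not on any positive-dimensional component of $\Sigma\cap\Gamma_g$. The intersection multiplicity $(C,\Gamma_g)_z$ is the multiplicity of the ideal of $\Gamma_g$ in the local ring of $C$, so it is unchanged by \'etale pull-back. Therefore
\begin{equation}\label{E:mult}
(\CC(\calF),\Gamma_g)_z=([E]\times\Xi,\,1\times\Gamma_f)_{(1,z)}=(\Xi,\Gamma_f)_z.
\end{equation}

\smallskip
\emph{Step 4: vanishing cycles.}
The set $\{x\in X: dg_x\in\Sigma\}$ is $T$-stable, and it has no point other than $a$ in some neighbourhood of $a$. Since $\lambda$ contracts $P_a$ to $a$, this set does not meet $P_a\setminus\{a\}$. The function $g$ is constant on $P_a$, and we obtain
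\[
\phi_g(\calF)_a=R\Gamma_c(P_a,\phi_g\calF).
\]
By Richarz's theorem \cite[Theorem 3.3]{Rz}, hyperbolic restriction of an equivariant complex commutes with nearby cycles $\psi$ of an invariant function, compatibly with the action of inertia. Thus $R\Gamma_c(P_a,\psi_g\calF)\simeq\psi_f(\Res\calF)_a$. Also $R\Gamma_c(P_a,\calF)=(\Res\calF)_a$. Taking total dimensions and subtracting, we get
\[
\dimtot\phi_g(\calF)_a=\dimtot\phi_f(\Res\calF)_a.
\]
Together with \eqref{E:Milnor} and \eqref{E:mult}, this proves \eqref{E:test}. \qed

\subsection{Proof of Proposition \ref{P:torus}}
We may assume that $n\ge1$. Let $\kappa:\PP^n\to\PP^n$ raise the homogeneous coordinates to the $N$-th power. We use three lemmas. The first is the standard count of vanishing cycles in a pencil (compare the proof of the index formula in \cite{S1}).

\begin{Lem}\label{L:pencil}
Let $\calK\in\calD(\PP^n)$, and let $L_i$ be a general linear subspace of codimension $i$. Then
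\[
\cl(\CC(\calK))=\chi(\PP^n,\calK)-2\chi(L_1,\calK)+\chi(L_2,\calK).
\]
\end{Lem}

\begin{proof}
We pass to finite coefficients. Identify $Q=\PP(\Tg^*\PP^n)$ with the variety of pairs $(x,L)$, where $L$ is a hyperplane through $x$. Take a general pencil of hyperplanes, with axis $L_2$. Its preimage $Q'\subset Q$ is the blow-up of $L_2$, and it comes with a map $g:Q'\to\PP^1$.

The group $PGL_{n+1}$ acts transitively on $Q$, we have $\dim Q=2n-1$, and $\dim\PP\SSu(\calK)\le n-1$. Hence $Q'$ meets $\PP\SSu(\calK)$ in a finite set disjoint from the exceptional divisor. At any other point $(x,L)$ of $Q'$, no non-zero covector of $\SSu(\calK)$ at $x$ is conormal to $L$. By the definition of singular support, $g$ is locally acyclic there for the pull-back of $\calK$. The Grothendieck--Ogg--Shafarevich formula on $\PP^1$ now gives
\[
\chi(\PP^n,\calK)+\chi(L_2,\calK)=\chi(Q',\calK)=2\chi(L_1,\calK)-\sum_x\dimtot\phi_g(\calK)_x.
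\]
Away from the axis, $Q'$ is the projectivized graph of $dg$. So by \eqref{E:Milnor} the last term, with its sign, is the intersection number of $Q'$ with the projectivization of $\CC(\calK)$. This number is $\cl(\CC(\calK))$.
\end{proof}

\begin{Lem}\label{L:sections}
Fix $\calK\in\calD(\PP^n)$. Let $L$ be a linear subspace of dimension $e$ transversal to all $A$-orbits in $\PP^n$. Then $\chi(L,\kappa^*\calK)=O(N^e)$, with a constant independent of $L$.
\end{Lem}

\begin{proof}
Sawin's complexity $c(\calK)$ is the maximum of the total Betti numbers of the restrictions of $\calK$ to geometric generic linear subspaces, of all dimensions from $0$ to $n$. It satisfies $c(\calK\otimes\calK')\le b_n\,c(\calK)c(\calK')$, where $b_n$ depends only on $n$ \cite[\S5]{Saw}. By the projection formula,
\[
|\chi(L,\kappa^*\calK)|=|\chi(\PP^n,\calK\otimes\kappa_*(\qlb)_L)|\le b_n\,c(\calK)\,c(\kappa_*(\qlb)_L).
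\]
The last factor is the largest total Betti number of $L\cap\kappa^{-1}(L')$, for $L'$ a generic linear subspace.

For each $A$-orbit $O$ the variety $L\cap O$ is smooth, and $\kappa:L\cap O\to\PP^n$ is unramified. By Bertini's theorem for unramified maps, the equations of $\kappa^{-1}(L')$ have independent differentials on $L\cap O$ at their common zeros. The same is then true on $L$. So $L\cap\kappa^{-1}(L')$ is empty or is a smooth complete intersection of hypersurfaces of degree $N$ in $L\simeq\PP^e$. Its Euler characteristic is a polynomial in $N$ of degree at most $e$. By the weak Lefschetz theorem, its total Betti number is $O(N^e)$.
\end{proof}

\begin{Lem}\label{L:interior}
Let $C\subset A\times\fa^*$ be irreducible, closed and conic of dimension $n$. Let $C_N$ be its preimage under $[N]\times\mathrm{id}$, and let $\overline C_N$ be the closure of $C_N$ in $\Tg^*\PP^n$. Then
\[
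\cl(\overline C_N)=N^n\gdeg(C)+O(N^{n-1}).
\]
\end{Lem}

\begin{proof}
We may assume that $C$ is not the zero section. Write invariant forms as $\sum_{i=0}^n\xi_i\,dx_i/x_i$ with $\sum\xi_i=0$. At the point $x$ such a form is conormal to the hyperplane with coordinates $(\xi_i/x_i)$. Consider the four maps $\PP C_N\to\PP^n$ given by
\[
(x_i),\qquad(x_i^{-1}),\qquad(\xi_i),\qquad(\xi_i/x_i).
\]
Let $Z_N$ be the closure of $\PP C_N$ in $(\PP^n)^4$. It has pure dimension $n-1$. Let $h,h',\gamma,\epsilon$ be the four hyperplane classes on $Z_N$, in this order. They are nef, and
\[
\epsilon^{n-1}=\cl(\overline C_N),\qquad\gamma^{n-1}=N^n\gdeg(C).
\]
This finishes the proof for $n=1$, so let $n\ge2$.

The products $\xi_i\cdot x_i^{-1}$ are sections of $\calO(\gamma+h')$ on $Z_N$. Over $\PP C_N$ they generate this bundle and define the fourth map. They therefore give a map $\calO(\epsilon)\to\calO(\gamma+h')$ which is an isomorphism over $\PP C_N$. Hence $\gamma+h'-\epsilon$ is effective. In the same way, the products $(\xi_i/x_i)\cdot x_i$ show that $\epsilon+h-\gamma$ is effective. An effective divisor meets a product of nef classes non-negatively, so
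\[
|\epsilon^{n-1}-\gamma^{n-1}|=\Bigl|(\epsilon-\gamma)\sum_{i=0}^{n-2}\epsilon^i\gamma^{n-2-i}\Bigr|\le(n-1)(h+h')(\gamma+h')^{n-2}.
\]

Let $Z$ be the projection of $Z_1$ to the first three factors. The map $\kappa\times\kappa\times\mathrm{id}$ induces a morphism $Z_N\to Z$ of degree $N^n$. It pulls the three hyperplane classes back to $Nh$, $Nh'$ and $\gamma$. So every monomial of degree $n-1$ in $h,h',\gamma$ which involves $h$ or $h'$ is $O(N^{n-1})$.
\end{proof}

Now let $\calK\in\Perv(A)$, and put $\calK_N=j_![N]^*\calK=\kappa^*j_!\calK$. By Deligne's theorem \cite[\S2]{Il}, pull-back to a Galois \'etale cover whose degree is invertible in $k$ multiplies the Euler characteristic by the degree. Thus $\chi(\calK_N)=N^n\chi(\calK)$. Lemmas \ref{L:pencil} and \ref{L:sections} give
\[
\cl(\CC(\calK_N))=N^n\chi(\calK)+O(N^{n-1}).
\]
Write $\CC(\calK)=\sum m_C[C]$. Since $[N]$ is \'etale and acts on $\fa^*$ by a scalar, we have $\CC(\calK_N)=\sum m_C[\overline C_N]+\CC_\infty(\calK_N)$. By Lemma \ref{L:interior},
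\[
\cl(\CC_\infty(\calK_N))=N^n\bigl(\chi(\calK)-\gdeg(\calK)\bigr)+O(N^{n-1}).
\]
The complex $\calK_N$ is perverse because $j$ is affine. So the left side is non-negative, and the proposition follows. \qed

\subsection{Proof of Proposition \ref{P:tame}}
Let $Z,\overline Z,D,\calL$ be as in \S\ref{SS:def}. Put $e=\dim Z$ and $r=\rk\calL$. Let $u:Z\to\overline Z$ and $g:\overline Z\to\PP^n$ be the given maps. The inclusion of $Z$ in $A$ is affine, so $\calK'=(g_*u_!\calL[e])|_A$ is perverse, and $\calK$ is a quotient of it. By Proposition \ref{P:torus}, the function $\sw$ is additive and non-negative on $\Perv(A)$. So it is enough to prove that $\chi(\calK')=\gdeg(\calK')$.

Put $\Omega=\Omega^1_{\overline Z}(\log D)$. Since $\calL$ is tame, $\CC(u_!\calL[e])$ is $r$ times the sum of the conormal bundles of all closed strata of $(\overline Z,D)$, and the singular support is their union \cite[Theorem 7.14]{S1}. This sum is the preimage of the zero section under $\Tg^*\overline Z\to\Omega$. The index formula \cite[Theorem 7.13]{S1} then gives $\chi(\calK')=r\deg c_e(\Omega)$.

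Put $Z'=g^{-1}(A)$. Its complement is the union of the components of $D$ mapping into $\PP^n\setminus A$. Invariant forms on $A$ pull back to logarithmic forms, so they define a section $s$ of $\Omega$ on $\overline Z\times\fa^*$. Let $\Theta\subset A\times\fa^*$ be the image of the zero scheme of $s|_{Z'\times\fa^*}$. This is the direct image of the singular support of $u_!\calL$ under the proper map $Z'\to A$.

We now use the push-forward formula: the characteristic cycle of a proper direct image equals the direct image of the characteristic cycle, in the rational Chow group of the direct image of the singular support. For $p>0$ this is Abe's theorem \cite[Introduction]{Ab}. For $p=0$ we apply \cite{S2} to $g$; its hypothesis, that the direct image of the singular support have dimension at most $n$, holds by generic smoothness. In our case the formula says that, in $CH_n(\Theta)_\QQ$, the cycle $\CC(\calK')$ is $r$ times the direct image of the localized top Chern class of $s|_{Z'\times\fa^*}$.

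Let $\eta$ be the generic point of $\fa^*$. By condition (3) in the definition of tameness, $s_\eta$ has a non-zero constant residue along every component of $\overline Z\setminus Z'$. So all its zeros lie in $Z'_\eta$. The zero scheme is projective and $A$ is affine, hence $\Theta_\eta$ is finite. The degree over $\eta$ is therefore well defined on $CH_n(\Theta)_\QQ$. Applying it, we get $\gdeg(\calK')=r\deg c_e(\Omega)$. \qed

\subsection{The separability condition}\label{SS:sep}
It remains to verify the examples given after \eqref{E:sep}.

Let $p=0$ and let $X$ have minimal rank. The $H$-module $V\simeq\fg/\fh$ is orthogonal, hence stable \cite{Lu}. By Luna's slice theorem at the base point, $\dim V\git H=\dim X\git H=\dim V^T$. Lemma \ref{L:fixed} shows that $H\times\fa^*\to V$ is dominant, and \eqref{E:sep} follows by generic smoothness.

Let $p\ne2$ and let $X$ be one of the spaces \eqref{E:ex}. Then $\fh=\fg^\theta$ for an involution $\theta$ preserving a pinning. The non-zero weight spaces of $\fg/\fh$ are lines spanned by the vectors $e_{-\beta}-\theta e_{-\beta}$, where $\beta$ is a root of $G$ with $\theta\beta\ne\beta$. Such a root is orthogonal to $\theta\beta$. With $h_\beta=[e_\beta,e_{-\beta}]$ and $\xi\in\fa^*$ we have
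\[
\xi([e_\beta+\theta e_\beta,\ e_{-\beta}-\theta e_{-\beta}])=\xi(h_\beta-h_{\theta\beta}).
\]
The vector $h_\beta-h_{\theta\beta}$ is anti-invariant under $\theta$, and it is non-zero because $\beta$ takes the value $2$ on it. So for general $\xi$ all these numbers are non-zero, which gives \eqref{E:sep}.

\section{Proof of Proposition \ref{P:nonred}}

Let $G$ be a connected linear algebraic group with unipotent radical $R\neq1$. Let $B$ be a Borel subgroup and $U$ its unipotent radical. We first find a connected subgroup $U'\subset U$ of codimension one, normal in $B$, with $U'R=U$.

The space $H^1(R,k)=\operatorname{Hom}(R,\GG_a)$ is a non-zero rational $G/R$-module. Choose a $B$-eigenvector $\varphi$ in it. Its weight $\nu$ is dominant with respect to $B/R$, so $H^2(B/R,k_{-\nu})=0$ by \cite[II.4.13]{Ja}. The Hochschild--Serre sequence shows that
\[
H^1(B,k_{-\nu})\to(H^1(R,k)\otimes k_{-\nu})^{B/R}
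\]
is surjective. Restricting a preimage of $\varphi$ to $U$, we extend $\varphi$ to a homomorphism $U\to\GG_a$ which is a $B$-eigenvector. The reduced identity component of its kernel is the required $U'$.

For $E=U$ and $E=U'$, consider the proper map $G\times^BE\to G$, $(g,x)\mapsto gxg^{-1}$. Let $Z_E$ be its image. A general element of $E$ maps to a regular unipotent element of $G/R$, so it lies in only one Borel subgroup. Hence the map is generically injective, and $\dim Z_U=\dim Z_{U'}+1$.

By the decomposition theorem, $IH^*(Z_E)$ is a graded direct summand of $H^*(G\times^BE)=H^*(G/B)$. It is therefore concentrated in even degrees, and $IH^0(Z_E)\neq0$. So the equivariant perverse sheaf $IC(Z_E)$ has non-zero Euler characteristic of sign $(-1)^{\dim Z_E}$. For one of the two choices of $E$ this sign is negative. \qed

\end{document}
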